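\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bv}{\mathsf{v}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Hd}{H^\bullet}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
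\newcommand{\fix}{\mathrm{fix}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\desc}{\mathrm{desc}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Relative and descendent insertions\\ compared on a blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Aganagic and Okounkov that turns a relative insertion in K-theoretic counts of quasimaps to a Nakajima variety into a descendent one. The two counts are the values of a single Laurent polynomial at $0$ and at $\infty$. Neither the degeneration formula nor the glue operator is used.
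\end{abstract}

\section{Introduction}

\subsection{Overview}

\subsubsection{}

The theorem reproved here links two ways of counting quasimaps, one suited to representation theory and the other to computation.

A quasimap from a curve $C$ to a Nakajima variety $X$ is a map to an ambient quotient stack $\fX\supset X$ that leaves $X$ only at finitely many \emph{singular} points. To impose a condition at $p\in C$, one can pull back a K-theory class from $\fX$. This is a \emph{descendent} insertion. One can also let $C$ bubble so that the value at $p$ stays in $X$, and pull back a class from $X$. This is a \emph{relative} insertion. Relative insertions produce solutions of the quantum Knizhnik--Zamolodchikov equations \cite{pcmi}, while descendents lead to Mellin--Barnes integrals.

Aganagic and Okounkov used stable envelopes to attach to every $\alpha\in K_\bT(X)$ a descendent $\fb_\alpha$, the off-shell Bethe eigenfunction. Their main result \cite[Theorem~1]{AO} is the equality of counts
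\begin{equation}\label{main}
\langle\alpha\rangle^\rel=\langle\fb_\alpha\rangle^\desc ,
\end{equation}
whatever the insertions at other points of $C$. It is Theorem~\ref{t1} below.

\subsubsection{}

Our proof rests on one formula. Blow up a point of $C\times\bP^1$ over $p$, and count quasimaps from all fibers of the projection to $\bP^1$ at once, equivariantly for a torus $\Ct_t$ that rotates $\bP^1$. In each degree, the answer is a Laurent polynomial in $t$. Localization evaluates it as
\begin{equation}\label{Xi}
\Xi(t)=\frac{\langle\fb\rangle^\desc}{1-q/t}+
\left\langle\frac{\bV^{\fb}(t)}{1-t\psi}\right\rangle^{\!\rel}.
\end{equation}
Here $q$ is the weight of $T_pC$, $\psi$ is the cotangent line at the relative point, and $\bV^\fb$ is the vertex with descendent $\fb$. For $\fb=\fb_\alpha$, the degree axiom of stable envelopes implies that the vertex tends to $\alpha$ as $t\to0$ and is bounded as $t\to\infty$. So the two sides of \eqref{main} are $\Xi(0)$ and $\Xi(\infty)$, and these are equal because they are finite.

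\subsubsection{}

The proof in \cite{AO} combines the same estimate for the vertex with three further results from \cite{pcmi}:
\begin{itemize}
\item[---] the K-theoretic degeneration formula, which involves the inverse of the glue operator and reduces the problem to a two-pointed $\bP^1$;
\item[---] the fact that the glue operator is independent of $q$;
\item[---] the $q\to0,\infty$ limits of the total contribution of the bubbles at a relative point.
\end{itemize}
Formula \eqref{Xi} replaces all three. The bubbles at $p$ never have to be split off and summed, because together with $C$ they form the very moduli space on which the relative count is defined.

We also prove everything we need about $\fb_\alpha$ and the vertex, so no result of \cite{AO} is assumed.

\subsection{Quasimap counts}

\subsubsection{}

For a framed quiver with dimension vectors $\bv,\bw$, let
$$
R=T^*\Rep(\bv,\bw),\qquad G=\prod GL(V_i),\qquad \fg=\Lie G .
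$$
Let $\cZ$ be the zero locus of the moment map $\mu:R\to\hbar^{-1}\fg$, and let
$$
\iota:\fX=[\cZ/G]\hookrightarrow\fR=[R/G]
$$
be the inclusion. Stability is given by a character $\theta=\prod(\det V_i)^{\theta_i}$, which descends to an ample bundle. Moving $\theta$ inside its chamber, we assume $\theta\cdot\bv'\ne0$ for $0<\bv'\le\bv$. Then semistable points are stable, with trivial stabilizers, and $\iota$ restricts to an embedding of smooth varieties
$$
X=\cZ^\st/G\hookrightarrow X^+=R^\st/G .
$$

Let $\bT$ be a maximal torus of automorphisms of the quiver data. It contains the dilations of $R$, so Euler characteristics on spaces proper over $\Spec\C[R]^G$ are defined in $\Q(\bT)$. Counts for a subtorus, when defined, are specializations of these. All K-groups are those of coherent sheaves.

\subsubsection{}\label{s_moduli}

We use the following foundations, see \cite{CKM,Li} and \cite[Section~6]{pcmi}. Take a smooth projective marked curve, or a one-parameter family of such curves with a smooth total space in which one fiber breaks into two components meeting at a node. Allow chains of rational curves to be inserted at the node and at the marked points declared relative. Quasimaps are required to be nonsingular at all nodes and relative points, and nonconstant on each inserted component.

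In each degree, they form a Deligne--Mumford stack, proper over the product of $\Spec\C[R]^G$ and the base of the family. Relative to the smooth stack $\fC$ of domains, it has the perfect obstruction theory $\Hd(\cT)$, where $\cT$ is the complex of bundles on the domain associated to
$$
\fg\to R\to\hbar^{-1}\fg .
$$
Over the broken fiber, local coordinates on $\fC$ are the smoothing parameters of the nodes, taken modulo rotations of the inserted components.

\subsubsection{}

Write $\Eu(A)=\sum(-1)^k\Lambda^kA^\vee$. For a $\Ct_t$-action on such a moduli space $\mathsf{Q}$, the virtual localization formula \cite{GP,Qu,KS} reads
$$
\chi(\mathsf{Q},\cO_\vir\otimes\cF)=
\chi\left(\mathsf{Q}^\fix,\frac{\cO_\vir\otimes\cF}{\Eu(T_\vir^\mov)}\right),
$$
where $\mathsf{Q}^\fix$ carries the fixed part of the obstruction theory. Statements about $t\to0,\infty$ will always refer to Laurent expansions at these points. The expansions introduce no denominators, since the extreme coefficients of the Euler class of a moving bundle are invertible.

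\subsubsection{}

Fix a polarization, that is, a virtual $\bT\times G$-module $T^{1/2}$ such that
$$
T^{1/2}+P=R-\fg-\hbar^{-1}\fg,\qquad\text{where } P=\hbar^{-1}(T^{1/2})^\vee .
$$
In \cite[Section~2.4.1]{AO}, the class $\fb_\alpha$ is built from $T^{1/2}$, while the counts use a polarization with the inverse determinant. Only that determinant matters, so we may take the second polarization to be $P$. Let $\cP$ be the associated virtual bundle on the domain.

For $C=\bP^1$ with marked points $p$ and $\infty$, the symmetrized virtual structure sheaf is the twist of $\cO_\vir$ by
$$
\left(\cK_\vir\otimes\frac{\det\cP_\infty}{\det\cP_p}\right)^{1/2}
=\hbar^{(\rk\cP-\deg\cP)/2}\,\det\cP_\infty\otimes\det\Hd(\cP)^{-1}.
$$
Here $\cK_\vir=\det\Hd(\cT)^{-1}$, and the equality is Serre duality with $\omega=\cO(-p-\infty)$. The first factor on the right depends only on the degree, and the second is an insertion away from $p$. Neither affects \eqref{main}.

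So, for any $C$, a \emph{count} will mean the Euler characteristic of
$$
z^{\deg}\,\cO_\vir\otimes\det\Hd(\cP)^{-1}\otimes\text{insertions}.
$$
The brackets $\langle\,\cdot\,\rangle$ display only the insertion at $p$. If $C=\bP^1$ is marked only at $p$ and $\infty$, we also work equivariantly for the torus $\Ct_q$ that fixes these points and has weight $q$ on $T_pC$. The insertion at $\infty$ may then also be \emph{nonsingular}: one restricts to quasimaps nonsingular at $\infty$ and defines the count by $\Ct_q$-localization. In all other cases we set $q=1$.

\subsection{Acknowledgments}

\subsubsection{}

The construction of $\fb_\alpha$, and the statements and ideas of Propositions \ref{p_f} and \ref{p_V}, are due to Aganagic and Okounkov. They also degenerate $C$, and they also conclude from the constancy of a bounded Laurent polynomial, an argument that goes back to Atiyah and Hirzebruch. The pairing of weights by Serre duality in Section~\ref{s_vertex} comes from \cite{pcmi}. The later papers known to us, such as \cite{Ok,Din,BL}, apply or extend the theorem of \cite{AO} rather than give a different proof of it.

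\subsubsection{}

Comparing two moduli spaces by localization on a third is the master space method of Thaddeus \cite{Th}. Y.~Zhou \cite{Zhou} built a master space that compares light and heavy markings, which are the analogs of descendent and relative points, and Pinharry applied it to quasimaps; see the account in \cite{GZZ}. For K-theoretic wall-crossing see \cite{ZZ} and, closest to us, the light-to-heavy formula of Sinha and Zhang \cite{SZ}, who build on work of Ruan and Zhang.

Proposition~\ref{p_Xi} belongs to this circle of ideas. Our contribution is to notice that the total space of the usual degeneration already serves as the master space, so that no new moduli problem has to be set up, and to deduce \eqref{main} from it.

\section{Main result}

\subsection{The class $\fb_\alpha$}

\subsubsection{}

Take vector spaces $V'_i$ of dimension $\bv_i$, and set $G'=\prod GL(V'_i)$ and
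$$
\Phi=\bigoplus_{\theta_i>0}\Hom(V'_i,V_i)\oplus\bigoplus_{\theta_i<0}\Hom(V_i,V'_i).
$$
The Nakajima variety $M=\mathcal{M}(\bv,\bw+\bv)$ is the reduction by $G$ of the space of triples $(r,\phi,\phi^*)\in R\oplus\Phi\oplus\hbar^{-1}\Phi^\vee$. It contains both $X$ and $R$.

First, $X=\{\phi=\phi^*=0\}$ is fixed by $G'$. It is a component of the fixed locus of the central subgroup $\bU\cong\Ct$ of $G'$ that scales $\Phi$ with weight one, and
$$
\Attr(X)=\{r\in\cZ^\st,\ \phi^*=0\}/G .
$$

Second, every triple with $\phi$ invertible is stable. On this open set, $\phi$ identifies $V_i$ with $V'_i$, and the moment map equation becomes $\phi^*_i=\pm\mu_i(r)$. So the open set is a copy of $R$, on which $G'$ acts as $G$, and
\begin{equation}\label{inR}
R\cap\mu_{G'}^{-1}(0)=\cZ,\qquad R\cap\Attr(X)=\cZ^\st .
\end{equation}

\subsubsection{}

For $\alpha\in K_\bT(X)$, let $\Stab(\alpha)\in K_{\bT\times G'}(M)$ be its stable envelope for $\bU$, with polarization
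$$
N=T^{1/2}+\hbar^{-1}\Phi^\vee
$$
and slope $\varepsilon\theta$. It is the same for all small $\varepsilon>0$. On $R$ we have $N=T^{1/2}+\hbar^{-1}\fg$. The general properties of stable envelopes \cite[Sections~9.1 and~9.2]{pcmi} say the following in our situation.
\begin{itemize}
\item[(a)] \emph{Support and normalization.} $\Stab(\alpha)$ is the pushforward of a class on the full attracting set of $X$, which on the open subset $\Attr(X)$ is the pullback of $\alpha$. No line bundle twist occurs, because the part of $N$ normal to $X$ is the repelling normal bundle.
\item[(b)] \emph{Triangle lemma.} Since a maximal torus $\bA'\subset G'$ fixes $X$ pointwise, $\Stab(\alpha)$ is also the stable envelope for $\bA'$ and a chamber adjacent to $\bU$.
\item[(c)] \emph{Degree axiom for $\bA'$.} Let $y\notin X$ be fixed by $\bA'$, and let $\Ct_t$ act through any cocharacter of $\bA'$. Then $\Stab(\alpha)|_y\big/\Eu(N|_y^\mov)$ is $O(t^c)$ both as $t\to0$ and as $t\to\infty$, where $c$ is the weight of the slope at $y$.
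\end{itemize}

The map $\mu_{G'}$ is $\bU$-invariant and vanishes on $X$, hence on the full attracting set. By \eqref{inR}, that set meets $R$ inside $\cZ$.

\begin{Definition}
Let $\fb_\alpha\in K_{\bT\times G}(\cZ)=K_\bT(\fX)$ be the restriction of the class in \textup{(a)} to $R$.
\end{Definition}

Thus $\iota_*\fb_\alpha=\Stab(\alpha)|_R$ is the class $\bs_\alpha$ of \cite[Definition~1]{AO}. We view it as an element of $K_{\bT\times G}(R)=K_{\bT\times G}(\pt)$. Any choice of the class in (a) will do.

\subsubsection{}

A cocharacter $\lambda$ of $G$ splits a virtual $\bT\times G$-module $A$ into weight spaces $A_k$. We write $A(t)=\sum t^kA_k$.

\begin{Proposition}\label{p_f}
We have $\fb_\alpha|_X=\alpha$. If $\langle\theta,\lambda\rangle>0$, then
\begin{equation}\label{bound}
\frac{\bs_\alpha(t)}{\Eu(N(t)^\mov)}=
\begin{cases}O(t),&t\to0,\\ O(1),&t\to\infty.\end{cases}
\end{equation}
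\end{Proposition}

\begin{proof}
The first claim follows from (a) and \eqref{inR}. For the second, apply (b) and (c) at the origin of $R$. The exponent $c=\varepsilon\langle\theta,\lambda\rangle$ lies strictly between $0$ and $1$ for small $\varepsilon$, and only integer powers of $t$ occur.
\end{proof}

\subsection{Inserting a class on $\fX$}

\subsubsection{}

Let $\mathsf{Q}$ be one of the moduli spaces of Section~\ref{s_moduli}, with a marked point $p$ that is not relative. Deformations of a quasimap that preserve its domain and its value at $p$ are governed by $\Hd(\cT(-p))$. Like $\Hd(\cT)$, this complex lives in degrees $0$ and $1$, because $\cT$ is generically a vector bundle on each component of the domain. It is thus a perfect obstruction theory for the map $\mathsf{Q}\to\fC\times\fX$, and virtual pullback \cite[Section~2]{Qu} gives
$$
\ev_p^!:K_\bT(\fX)\to K_\bT(\mathsf{Q}).
$$
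To insert the descendent $\fb\in K_\bT(\fX)$ means to use $\ev_p^!\fb$ in place of $\cO_\vir$.

Since
$$
\Hd(\cT(-p))+T\fR|_p=\Hd(\cT)+\hbar^{-1}\fg|_p ,
$$
this amounts to pulling back $\bs=\iota_*\fb$ from $\fR$ and omitting the moment map equations at $p$ from the obstructions. That is how the insertion of the rational function $\bs/\Delta_\hbar$, where $\Delta_\hbar=\Eu(\hbar^{-1}\fg)$, is defined in \cite[Definition~2]{AO}.

\subsubsection{}\label{s_Y}

The usual localization formula applies to these insertions. Indeed, by equivariant resolution of singularities and induction on the support, $K_\bT(\fX)$ is spanned by classes $\fb=g_*\cF$, where $g:Y\to\cZ$ is an equivariant projective map, $Y$ is smooth, and $\cF$ is a vector bundle. Virtual pullback commutes with proper pushforward \cite[Section~2.3]{Qu}. Hence $\ev_p^!\fb$ is the pushforward of $\cO_\vir\otimes\cF$ from $\mathsf{Q}\times_\fX[Y/G]$, whose virtual tangent bundle relative to $\fC$ is
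\begin{equation}\label{TY}
\Hd(\cT)+\hbar^{-1}\fg|_p+(TY-R)|_p .
\end{equation}
In proving a statement that is linear in $\fb$, we may and will assume that $\fb=g_*\cF$ and that the value at $p$ is lifted to $[Y/G]$.

\subsection{Comparison of the two insertions}

\subsubsection{}

\begin{Theorem}[Aganagic--Okounkov]\label{t1}
For every $\alpha\in K_\bT(X)$, and for any relative, descendent, or nonsingular insertions away from $p\in C$, we have $\langle\alpha\rangle^\rel=\langle\fb_\alpha\rangle^\desc$.
\end{Theorem}

Let $E$ be a projective line with two points $p,\infty$, and let $\Ct_t$ fix them and act with weight $t$ on $T_pE$. The \emph{vertex} with descendent $\fb$ is
$$
\bV^\fb(t)=\ev_{\infty,*}\left(z^{\deg}\,\ev_p^!\fb\otimes\det H^{-1}\right),
\qquad H=\Hd(E,\cP(-\infty)).
$$
This is a pushforward to $X$ from the space of quasimaps nonsingular at $\infty$, defined by $\Ct_t$-localization. The theorem follows from two propositions.

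\begin{Proposition}\label{p_Xi}
Suppose the insertions away from $p$ are relative or descendent. Then, for every $\fb\in K_\bT(\fX)$, each coefficient in $z$ of the series $\Xi(t)$ in \eqref{Xi} is a Laurent polynomial in $t$.
\end{Proposition}

\begin{Proposition}\label{p_V}
With coefficients in $K_\bT(X)\otimes\Q(\bT)$, we have $\bV^{\fb_\alpha}(t)=\alpha+O(t)$ as $t\to0$ and $\bV^{\fb_\alpha}(t)=O(1)$ as $t\to\infty$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\fb=\fb_\alpha$ in \eqref{Xi}. As $t\to0$, the first term tends to $0$ and the second to $\langle\alpha\rangle^\rel$. As $t\to\infty$, the first tends to $\langle\fb_\alpha\rangle^\desc$ and the second to $0$. A Laurent polynomial with finite limits at both ends is constant, so the limits agree.

A nonsingular insertion at $\infty\in C=\bP^1$ reduces formally to a relative one. In $\Ct_q$-localization, a relative insertion $\beta$ at $\infty$ contributes as a nonsingular insertion $\beta+O(z)$. The correction comes from the bubbles at $\infty$ and does not depend on what happens at $p$. The operator $\beta\mapsto\beta+O(z)$ is invertible, so every nonsingular insertion arises in this way.
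\end{proof}

\subsubsection{}

\begin{proof}[Proof of Proposition \ref{p_Xi}]
Let $B=\bP^1$, with fixed points $b_0,b_\infty$ and weight $q/t$ on $T_{b_0}B$. The torus $\Ct_t$ acts trivially on $C$. Consider the family of curves
$$
\mathrm{Bl}_{(p,b_0)}(C\times B)\to B ,
$$
marked by the proper transforms of the constant sections. Its fiber over $b_0$ is $C\cup E$, where $E$ is the exceptional curve. The marked point $p$ of this fiber lies on $E$, with tangent weight $q/(q/t)=t$, and the node is $\infty\in E$.

Let $\mathsf{Q}$ be the space of quasimaps from the fibers of this family, and form the count on $\mathsf{Q}$ with descendent $\fb$ at $p$ and the given insertions elsewhere. Since $B$ is complete, $\mathsf{Q}$ is proper in each degree over $\Spec\C[R]^G$, on which $\Ct_t$ acts trivially. So the count is a Laurent polynomial in $t$ in each degree. We compute it by localization.

Over $b_\infty$, the whole fiber $\QM(C)$ is fixed, with normal weight $t/q$. This gives the first term of \eqref{Xi}.

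Over $b_0$, a domain has the form $C'\cup E$, where $C'$ is $C$ with a possibly empty chain of bubbles. The conditions imposed on $C'$ are exactly those for a quasimap relative to $p$, the relative point being $C'\cap E$. The torus $\Ct_t$ acts only on $E$. The fixed locus is therefore
\begin{equation}\label{fixed}
\QM(C)_{\rel\ p}\times_X F ,
\end{equation}
where $F$ is the fixed locus in the definition of the vertex. The exact sequence
$$
0\to\cO_E(-\infty)\to\cO_{C'\cup E}\to\cO_{C'}\to0
$$
splits the obstruction theory into that of $\QM(C)_{\rel\ p}$, which is fixed, and that of quasimaps from $E$ with a prescribed value at $\infty$. So \eqref{fixed} carries the virtual structure sheaf of a fiber product over the smooth variety $X$. The same sequence gives
$$
\det\Hd(\cP)=\det\Hd(C',\cP)\otimes\det H .
$$
Of the coordinates on $\fC$, only the smoothing parameter of the node $C'\cap E$ moves, and it spans the line $\psi^{-1}t^{-1}$. Hence pushing forward along $F\to X$ leaves the relative insertion $\bV^\fb(t)/(1-t\psi)$. This is the second term of \eqref{Xi}.
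\end{proof}

\subsection{Proof of Proposition \ref{p_V}}\label{s_vertex}

\subsubsection{}

We first write out the vertex for any $\fb=g_*\cF$ as in Section~\ref{s_Y}.

The vector bundles of a fixed quasimap from $E$ are equivariant, with trivial weights at $\infty$. So they are sums of line bundles $\cO(kp)$, and the integers $k$ form a cocharacter $\lambda$ of $G$, taken up to conjugacy. The bundle associated to a $G$-module $A$ is $\mathscr{A}=\bigoplus A_k\otimes\cO(kp)$, and
\begin{equation}\label{assoc}
\mathscr{A}|_p=A(t),\qquad \Hd(\mathscr{A})^\fix=A_{\ge0},\qquad \Hd(\mathscr{A}(-p))^\fix=A_{>0}.
\end{equation}
In particular, the invariant automorphisms form the parabolic subgroup $G_{\ge0}$, and an invariant section is a vector in $R_{\ge0}$. Its value at $\infty$ is that vector, and its value at $p$ is the projection to $R_0$.

Therefore the part $F_\lambda\subset F$ of type $\lambda$ is the zero locus of $\mu$ on the smooth variety
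$$
\left(Y^\lambda\times_{R_0}R_{\ge0}^\st\right)\big/\,G_{\ge0}.
$$
As $g(Y)\subset\cZ$, here $\mu$ is a section of $\hbar^{-1}\fg_{>0}$. By the last equality in \eqref{assoc}, the fixed obstruction theory is that of this zero locus. The map $\iota\circ\ev_\infty$ factors through the proper map
$$
\pi:R^\st_{\ge0}/G_{\ge0}\to X^+ .
$$

\subsubsection{}

By Serre duality on $E$,
$$
\Hd(\cP)=H+\cP_\infty,\qquad \Hd(\cT^{1/2})=-\hbar^{-1}H^\vee+T^{1/2}(t).
$$
So the virtual tangent bundle \eqref{TY} equals
$$
(H-\hbar^{-1}H^\vee)+N(t)+(TY-R)|_p+\cP_\infty .
$$
The last summand is fixed. The third disappears when we push forward along $Y^\lambda\to R_0$, because ordinary localization for the proper map $Y\to R$ of smooth varieties gives
$$
g_*\left(\frac{\cF|_{Y^\lambda}}{\Eu\left((TY-R)^\mov\right)}\right)=\bs(t),\qquad \bs=\iota_*\fb .
$$
The contribution $z^{\deg}\,\bV^\fb_\lambda$ of $F_\lambda$ to the vertex thus satisfies
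\begin{equation}\label{Vl}
\iota_*\bV^\fb_\lambda=\pi_*\left(
\frac{\Eu(\hbar^{-1}\fg_{>0})}{\det H^\fix}\cdot
\prod_{w\in H^\mov}\frac{1-\hbar w}{w-1}\cdot
\frac{\bs(t)}{\Eu(N(t)^\mov)}\right),
\end{equation}
where $w$ runs over the Chern roots of $H^\mov$, with signed multiplicities. By linearity, \eqref{Vl} holds for all $\fb$.

\subsubsection{}

Now let $\fb=\fb_\alpha$. Each degree involves finitely many $\lambda$. The term $\lambda=0$ comes from constant quasimaps and equals $\fb_\alpha|_X=\alpha$.

If $\lambda\ne0$ and $R^\st_{\ge0}$ is nonempty, then $\langle\theta,\lambda\rangle>0$ by the Hilbert--Mumford criterion. The first factor in \eqref{Vl} does not involve $t$. The second is bounded, since each fraction tends to one of the units $-1$ and $-\hbar$. The third obeys \eqref{bound}. So $\iota_*\bV^{\fb_\alpha}_\lambda$ is $O(t)$ as $t\to0$ and $O(1)$ as $t\to\infty$.

\subsubsection{}

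It remains to see that $\iota_*$ is injective on $K_\bT(X)\otimes\Q(\bT)$. This needs an argument, because $\iota^*\iota_*=\Delta_\hbar$ can be a zero divisor.

The diagonal of $X\times X$ is the zero scheme of an invariant section of a vector bundle of rank $\dim X$, which is the cohomology of a three-term complex of tautological bundles. This is due to Nakajima \cite{Nak}; see \cite[Section~3.4]{MN} for arbitrary quivers and stability conditions. The Koszul complex then gives a finite sum $\cO_{\mathrm{diag}}=\sum\beta_k\boxtimes\beta'_k$ with $\beta_k,\beta'_k\in K_{\bT\times G}(\pt)$. Hence every $\gamma\in K_\bT(X)\otimes\Q(\bT)$ is recovered from $\iota_*\gamma$ by
\begin{equation}\label{diag}
\gamma=\sum\beta_k\,\chi(X,\beta'_k\otimes\gamma)=\sum\beta_k\,\chi(X^+,\beta'_k\otimes\iota_*\gamma).
\end{equation}
This completes the proof of Proposition~\ref{p_V}, and of Theorem~\ref{t1}. \qed

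\section{Reformulations and an example}

\subsection{Operators and general descendents}

\subsubsection{}

By \eqref{diag}, the Euler pairing on $K_\bT(X)\otimes\Q(\bT)$ is nondegenerate, so Theorem~\ref{t1} can also be read as an equality of operators on this space. With one more relative point on $C=\bP^1$, it says that the capped vertex with descendent $\fb_\alpha$ is the glue operator applied to $\alpha$. This is the special case to which \cite{AO} reduce the theorem.

\subsubsection{}

For an arbitrary $\fb$, let $\sum a_kt^k$ and $\sum b_kt^k$ be the expansions of $\bV^\fb(t)$ at $0$ and at $\infty$. By Proposition~\ref{p_Xi}, the two expansions of \eqref{Xi} have the same constant term. This gives the wall-crossing formula
\begin{equation}\label{general}
\langle\fb\rangle^\desc=\left\langle\sum_{k\le0}a_k\psi^{-k}+\sum_{k>0}b_k\psi^{-k}\right\rangle^{\!\rel}.
\end{equation}
The role of the stable envelope is to make every term on the right vanish except $a_0=\alpha$.

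\subsection{Example: $X=\pt$}

The conventions can be checked on the quiver with one vertex, no loops, $\bv=\bw=1$, and $\theta>0$. Write $x=V$, give the framing weight $1$, and take $P=x-1$. Then $\Eu(N)=1-\hbar x$, and $\alpha=1$ corresponds to $\fb_\alpha=x$. For $\fb=x^m$ we have
$$
\bV^\fb(t)=1+z\,(1-\hbar)\,\frac{t^m}{t-1}+O(z^2).
$$

In degree one, the absolute and the relative moduli spaces are both isomorphic to $C$, with $\cO_\vir=(1-\hbar)\cO_C$. The twist $\det\Hd(\cP)^{-1}$ is $\omega_C$ on the first and $\omega_C(p)$ on the second, and the descendent $x$ is $\cO_C(p)$. For $m\ge1$, the coefficient of $z$ in \eqref{general} is $1-\hbar$ times the identity
$$
\chi\big(\omega_C(mp)\big)=\chi\big(\omega_C(p)\big)+\sum_{k=1}^{m-1}q^k ,
$$
which is the filtration by the order of the pole at $p$. The sum is empty for $m=1$, as Theorem~\ref{t1} requires.

\end{document}
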